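\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{tikz}
\usepackage[ruled,linesnumbered,lined]{algorithm2e}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}

\title{One-Way Trail Orientations by Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If the edges of a graph are partitioned into trails, when can every trail be made one-way so that the graph becomes strongly connected? Aamand, Hjuler, Holm and Rotenberg [ICALP, 2018] proved that this is possible precisely for the $2$-edge connected graphs. By a second and much longer argument they showed that the orientation can be found in linear time.

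We obtain both results from one short construction. Take two copies of the graph on the same vertex set, one partitioned into the given trails and the other into ears. Link trails and ears into closed walks, and discard the ears. A count in each cut shows that what remains is strongly connected.
\end{abstract}

\section{Introduction and motivation}

Imagine a town in which every street is to become one-way, and in which every junction must stay reachable from every other. If each block may be given its own direction, Robbins' theorem \cite{Robbins} says that the plan can be carried out if and only if the street map is $2$-edge connected. But a street usually runs for many blocks, and drivers expect it to keep its direction. The streets then form a partition of the edges into trails, and we have only one choice for each trail.

Answering a question communicated by Tarjan, Aamand, Hjuler, Holm and Rotenberg \cite{AHHR} showed that $2$-edge connectivity is still enough, whatever the partition, and that the directions can be computed in linear time.\footnote{These are Theorems 2 and 11 in the arXiv version of \cite{AHHR}. That paper also has a separate theorem on mixed graphs, which we do not reprove; see Section~\ref{sec:open}.} This note gives a simpler proof of their theorem, for all multigraphs and all partitions into trails. Carried out as written, the proof is also a linear time algorithm.

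\paragraph{Earlier methods}
The existence proof in \cite{AHHR} is an induction on the number of edges. It deletes the last edge of a trail if this preserves $2$-edge connectivity. Otherwise it splits the graph along a $2$-edge cut, rebuilds the trails on both sides, and glues two solutions together. The linear time algorithm needs considerably more: a reduction to cubic graphs, linear time subroutines for minimal $2$-edge connected subgraphs and for the cactus of $3$-edge connected components, and a recursion whose subproblems are shown to shrink geometrically. None of these steps is needed here.

The closest relative of our proof is the method of Nash-Williams \cite{NW}. His pairing theorem implies that the odd-degree vertices of a $2$-edge connected graph $G$ can be matched by a set $M$ of new edges so that every Eulerian orientation of $G+M$ restricts to a strongly connected orientation of $G$. Kir\'aly and Szigeti \cite{KS} used the freedom in the Eulerian orientation to meet further constraints (see also \cite{HS}). In the same way one can deduce the existence of a strong trail orientation, by linking the trails and the edges of $M$ into closed walks. This, however, leaves all the work to the difficult pairing theorem. We borrow from Nash-Williams the idea of making the graph Eulerian with auxiliary edges and then counting in a cut, but we do not use his theorem.

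Our other tools are ear decompositions, as in Robbins' own proof, and Hierholzer's way of tracing closed walks in a graph with even degrees \cite{Hierholzer}. Ear decompositions were considered and set aside in \cite{AHHR}, because it seemed that the ears would have to fit the trails. What we add is the observation that they need not. An \emph{arbitrary} ear decomposition, placed on a second copy of the graph, can play the role of the pairing.

\section{Preliminaries}

Graphs are finite, have at least one vertex, and may have loops and parallel edges. A loop adds $2$ to the degree of its vertex. A \emph{trail} is a walk with at least one edge and no repeated edge. Its first and last vertices are its \emph{endpoints}, and they may coincide. A trail has even degree at every vertex other than its endpoints. To \emph{orient} a trail is to direct all of its edges forwards or all of them backwards.

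A \emph{cut} $(A,B)$ is a partition of the vertices into two nonempty sets, and an edge \emph{crosses} it if it has an end in each. A graph is \emph{$2$-edge connected} if at least two edges cross every cut, or equivalently, if it is connected and every edge lies on a cycle. A directed graph is \emph{strongly connected} if and only if every cut $(A,B)$ has an edge directed from $A$ to $B$.

By an \emph{ear decomposition} of $G=(V,E)$ with root $r\in V$ we mean a partition of $E$ into trails $Q_1,\dots,Q_t$, the \emph{ears}, such that both endpoints of $Q_{i+1}$ belong to
\[
  S_i=\{r\}\cup V(Q_1)\cup\dots\cup V(Q_i)\qquad (0\le i<t).
\]
The following fact is classical. We include its proof for completeness.

\begin{observation}\label{obs:ears}
Every $2$-edge connected graph has an ear decomposition.
\end{observation}
\begin{proof}
Fix any root, and suppose that $Q_1,\dots,Q_i$ have been chosen and do not cover $E$. By connectivity, some unused edge $e$ has an end in $S_i$. From this end follow a cycle that begins with $e$, until the first return to $S_i$. Each edge after $e$ has an end outside $S_i$ and is therefore unused, so this trail can serve as $Q_{i+1}$.
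\end{proof}

Section~\ref{sec:rob} proves the theorem, and Section~\ref{sec:lin} checks that the construction takes linear time. Section~\ref{sec:open} comments on mixed graphs.

\section{Robbins' theorem for trails}\label{sec:rob}

\begin{theorem}[Aamand, Hjuler, Holm and Rotenberg]\label{thm:exist}
Let $\PP$ be a partition of the edges of a multigraph $G=(V,E)$ into trails. The trails of $\PP$ can be oriented so that $G$ becomes strongly connected if and only if $G$ is $2$-edge connected.
\end{theorem}

\begin{proof}
The condition is necessary, since every cut needs an edge in each direction. So let $G$ be $2$-edge connected. Let $H$ be the graph on $V$ with a red and a blue copy of every edge of $G$. Partition the red edges into the trails of $\PP$, and the blue edges into the ears of an ear decomposition. All degrees in $H$ are even.

Start at a vertex $s$. As long as the current vertex is an endpoint of an unused trail, red or blue, walk along that whole trail and orient it in the direction walked (see Figure~\ref{fig:k4}). The walk can only stop at $s$. Indeed, when it stands at $v\ne s$ it has used an odd part of the degree of $v$, so some unused trail has odd degree at $v$, and hence has $v$ as an endpoint. The walk is thus closed, and the unused edges again have even degrees. Repeat until all trails are oriented.

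We claim that the red copy of $G$ is now strongly connected. Let $(A,B)$ be a cut, crossed by $d\geq 2$ red edges and $d$ blue edges. A closed walk crosses the cut equally often in the two directions, so \emph{exactly $d$ edges of $H$ go from $A$ to $B$}. Consider the first ear that crosses the cut. All earlier ears stay on the side of the root, so this ear starts and ends on that side and crosses in both directions. Hence \emph{at most $d-1$ blue edges go from $A$ to $B$}. It follows that a red edge goes from $A$ to $B$.
\end{proof}

\begin{figure}[h!]
\centering
\begin{tikzpicture}[
    vertex/.style={circle,draw,thick,inner sep=0pt,minimum size=6mm},
    oneway/.style={very thick,->,>=stealth}]
  \begin{scope}
    \node[vertex] (a) at (0,0) {$a$};
    \node[vertex] (b) at (3.4,0) {$b$};
    \node[vertex] (c) at (1.7,2.8) {$c$};
    \node[vertex] (z) at (1.7,1) {$z$};
    \draw[oneway,red] (a) -- (b);
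    \draw[oneway,red] (b) -- (c);
    \draw[oneway,red] (c) -- (z);
    \draw[oneway,red,dashed] (c) -- (a);
    \draw[oneway,red,dashed] (a) -- (z);
    \draw[oneway,red,dashed] (z) -- (b);
  \end{scope}
  \begin{scope}[shift={(6,0)}]
    \node[vertex] (a) at (0,0) {$a$};
    \node[vertex] (b) at (3.4,0) {$b$};
    \node[vertex] (c) at (1.7,2.8) {$c$};
    \node[vertex] (z) at (1.7,1) {$z$};
    \draw[oneway,blue] (a) -- (b);
    \draw[oneway,blue] (b) -- (c);
    \draw[oneway,blue] (c) -- (a);
    \draw[oneway,blue,dashed] (b) -- (z);
    \draw[oneway,blue,dashed] (z) -- (a);
    \draw[oneway,blue,dotted] (z) -- (c);
  \end{scope}
\end{tikzpicture}
\caption{The two copies of $K_4$, drawn apart, with two given trails on the left and three ears on the right. One closed walk orients all five: red $abcz$, blue $zc$, red $cazb$, blue $bza$, blue $abca$.}
\label{fig:k4}
\end{figure}

\section{Linear time algorithm}\label{sec:lin}

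Let $G$ have $n$ vertices and $m$ edges, and let each trail be given as a list. To run the construction in linear time we only have to find the ears quickly. A standard way is the chain decomposition described by Schmidt \cite{Schmidt}, which we recall with a proof.

\begin{lemma}\label{lem:dfs}
An ear decomposition of a $2$-edge connected graph can be found in $\OO(m+n)$ time.
\end{lemma}
\begin{proof}
Compute a depth-first search tree $T$ and mark its root $r$. Every non-tree edge joins an \emph{upper} end to a \emph{lower} end that lies in the subtree of the upper end. Go through the vertices in preorder. At $v$, take each non-tree edge with upper end $v$ in turn. Follow it to its lower end, and climb $T$ for as long as the current vertex is unmarked. Output this trail and mark its vertices.

At all times the marked vertices and the tree edges already output form a subtree containing $r$. Thus no edge is output twice, and the running time is linear.

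Let $v\neq r$. The edge from $v$ to its parent lies on a cycle, so some non-tree edge joins the subtree of $v$ to a proper ancestor of $v$. Once that edge has been handled, its lower end is marked, and hence so is $v$. Every vertex is therefore marked before its own turn. Consequently each trail starts and ends at $r$ or on earlier trails. Moreover, the marked subtree grows to all of $T$, so the trails cover $E$.
\end{proof}

\begin{theorem}[Aamand, Hjuler, Holm and Rotenberg]\label{thm:linear}
For a $2$-edge connected multigraph, an orientation as in Theorem~\ref{thm:exist} can be computed in $\OO(m+n)$ time.
\end{theorem}
\begin{proof}
Algorithm~\ref{alg:linear} is the construction from the proof of Theorem~\ref{thm:exist}. After the round for $s$, no unused trail has $s$ as an endpoint, so in the end every trail is oriented. The ears are found by Lemma~\ref{lem:dfs}. Each vertex keeps a list of the trails that have it as an endpoint, and an entry is discarded once it has been inspected. The lists have at most $4m$ entries in total, and each of the $2m$ edges of $H$ is walked once.
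\end{proof}

\begin{algorithm}[h!]
  \KwIn{A $2$-edge connected multigraph $G$ with its edges partitioned into trails $\PP$.}
  \KwOut{Directions for the trails of $\PP$ that make $G$ strongly connected.}
  Compute an ear decomposition $\mathcal{Q}$ of a second copy of $G$ on the same vertices\;
  \For{each vertex $s$}{
    $v\gets s$\;
    \While{$v$ is an endpoint of an unoriented trail $W\in\PP\cup\mathcal{Q}$}{
      Orient $W$ so that it starts at $v$\;
      $v\gets$ the last vertex of $W$\;
    }
  }
  \Return{the directions of the trails in $\PP$}\;
  \caption{Orienting the trails in linear time.}
  \label{alg:linear}
\end{algorithm}

\section{Open problems}\label{sec:open}

Aamand et al.\ also treat mixed graphs, in which some edges are directed in advance and the others are partitioned into trails. They show that a strong trail orientation exists if the mixed graph is strongly connected and remains so after the deletion of any one undirected edge. They also ask whether the mixed problem can be solved in linear time, and the present note does not answer this.

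The reason is that our proof uses one property of the ears: however they are oriented, every cut is crossed in both directions. The closed walks are therefore free to traverse each ear either way, and an ear that contains a directed edge does not offer this freedom. Is there a comparably short construction for mixed graphs, perhaps with auxiliary trails that depend on the given partition?

\end{document}
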